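\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,mathrsfs}
\usepackage[normalem]{ulem}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ien}{\mathscr{I}}
\newcommand{\Jen}{\mathscr{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cro}[1]{\langle #1\rangle}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newenvironment{enonce}[1]%
  {\par\medskip\noindent\uline{#1}.\kern.6em\itshape}{\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent\uline{#1}.\kern.6em}
\newcommand{\dem}{\rem{Proof}}
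\newcommand{\findem}{\hfill$\square$\par\medskip}
\newcommand{\partie}[2]{\par\bigskip\noindent #1. \uline{#2}.\par\medskip}

\begin{document}

\begin{center}
\uline{GAUSSIAN DOMINATION AND THE CAPACITY OF LEVEL SETS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Let $\DD$ be a strongly local regular Dirichlet space, and let
$u=(u^1,\dots,u^d)\in\DD^d$ be quasi-continuous. Denote by $\lambda$ the
energy measure of $u$, restricted to the set where the matrix of mutual
energy densities of the $u^i$ is invertible. Write $\Capa$ for the
$1$-capacity of $\DD$, and $\capa$ for that of Brownian motion in $\RR^d$.
With no further hypothesis we shall prove:

\begin{enonce}{THEOREM 1}
The image of $\lambda$ under $u$ has a density $\ell$ with respect to
Lebesgue measure. There are increasing compact sets $H_n$, whose union is
$\{\ell>0\}$ up to a Lebesgue-null set, and constants $C_n$ such that
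\begin{equation}\label{main}
C_n^{-1}\capa(A)\ \le\ \Capa(\{u\in A\})\ \le\ C_n\capa(A)
\qquad\text{for every Borel set }A\subset H_n .
\end{equation}
\end{enonce}

The first assertion is the energy image density property. It is due to
Bouleau [4] for $d=1$. For general $d$ it was conjectured by Bouleau and
Hirsch [5] and proved by Eriksson-Bique and Murugan [10], using the
structure theorem of De Philippis and Rindler [8]. We obtain it along the
way, without [8]. The point of the theorem is \eqref{main}, which carries the
property from measure to capacity: once a single null set of values is
discarded, Kakutani's hitting criterion holds in every strongly local
Dirichlet space. The upper bound comes from composing Euclidean test
functions with $u$, as is done in work on martingale dimension (cf.~[6],
[14]). The lower bound is the substantial one.

It rests on a property of sample paths. In the first part we show that an
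arbitrary continuous semimartingale satisfies Aronson's Gaussian upper bound,
conditionally on the past, on sets which exhaust almost all the times at
which its bracket is nondegenerate. The second part proves the same for $u$
along the diffusion of $\DD$, which in general is not a semimartingale. The
third part deduces a decomposition of the energy by levels in any
codimension, which gives Theorem 1 and, for $d=1$, hypothesis (29) of [4].
The last part treats occupation densities and intersections of paths in
$\RR^d$.

\partie{I}{GAUSSIAN DOMINATION}

a) Here $(\Omega,\F_t,\PP)$ satisfies the usual conditions and
$(Y_t)_{0\le t\le1}$ is a continuous adapted process in $\RR^d$. The centered
Gaussian density with covariance matrix $R$ is written $g_R$, and
$g_h=g_{h\Id}$. Matrices carry the operator norm, and symmetric matrices are
ordered as quadratic forms.

\begin{enonce}{DEFINITION 2}
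A measurable set $K\subset\,]0,1]\times\Omega$ with sections $K_t\in\F_t$ is
called \uline{Gaussian} for $Y$ if there is a constant $c\ge1$ such that
\begin{equation}\label{gauss}
\EE\bigl[f(Y_t)\one_{K_t}\mid\F_s\bigr]\le c\,(g_{c(t-s)}*f)(Y_s)
\end{equation}
for all $0\le s<t\le1$ and all positive Borel $f$. We say that $Y$ is
\uline{dominated} on a measurable set $\Delta\subset\,]0,1]\times\Omega$ if
countably many Gaussian sets cover $\Delta$ up to a $dt\otimes\PP$-null set.
\end{enonce}

An adapted measurable subset of a Gaussian set is Gaussian. So is a finite
union of Gaussian sets, because $g_{ch}\le(c'/c)^{d/2}g_{c'h}$ for $c\le c'$.
If $B$ is a Brownian motion started at $0$ and independent of $Y_0$,
successive conditionings give
\begin{equation}\label{fdd}
\EE\Bigl[F(Y_{s_1},\dots,Y_{s_p})\prod_{i}\one_{K_{s_i}}\Bigr]
\le c^p\,\EE\,F(Y_0+B_{cs_1},\dots,Y_0+B_{cs_p})
\end{equation}
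for distinct times $s_i>0$ and $F\ge0$.

\medskip
b) \uline{A criterion}. Put $h_k=2^{-k}$. A time $t>0$ is approached through
the points $t_k=t-2h_k$, for $k$ so large that $t_k\ge0$. The interval
$I_k=[t_k,t_{k+1}]$ has length $h_k$. Given continuous local martingales $M^k$
in $\RR^d$, with matrix brackets $\cro{M^k}$, we set $V^k=Y-M^k$ and
\[
a_k=\frac{\cro{M^k}_{t_{k+1}}-\cro{M^k}_{t_k}}{h_k},\qquad
b_k=\frac{|V^k_{t_{k+1}}-V^k_{t_k}|}{\sqrt{h_k}},\qquad
b_k^*=\sup_{s\in I_k}\frac{|V^k_s-V^k_{t_k}|}{\sqrt{h_k}} .
\]

\begin{enonce}{THEOREM 3}
$Y$ is dominated on the set $\Delta$ of those $(t,\omega)$ for which $a_k$
converges to a positive definite matrix and
\begin{equation}\label{crit}
\sum_k\bigl(|a_k-a_{k-1}|^2+b_k^2\bigr)<\infty,\qquad \sup_k b_k^*<\infty .
\end{equation}
\end{enonce}

We shall build a process $\hat Y$ which ends at $Y_t$, whose total bracket is
known in advance, and whose drift can be removed by Girsanov's formula. Its
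terminal value is then Gaussian. Comparisons of this kind were used by Eldan,
Mikulincer and Zhai [9] for the central limit theorem. Here the errors made on
$I_k$, in the bracket and in the position, are both repaired on $I_{k+1}$.

\dem
Fix integers $n\ge1$, $l\ge2$ and a time $t\ge4h_l$. Put
$\delta_k=a_k-a_{k-1}$ for $k\ge l$, and $\delta_{l-1}=0$. For $k\ge l$, let
$\Omega_k\in\F_{t_k}$ be the event
\[
n^{-1}\Id\le a_i\le n\,\Id\quad\text{and}\quad|\delta_i|\le\frac1{20n}
\qquad\text{for }l-1\le i<k,
\]
and let $\Omega_\infty=\Delta_t\cap\bigcap_k\Omega_k$. As $n$ and $l$ vary,
the events $\Omega_\infty$ cover $\Delta_t$.

\smallskip
1) \emph{The bracket.} Start from $R_l=2h_la_{l-1}$ and define, on $\Omega_k$,
\[
S_k=h_k^{-1}R_k-a_{k-1},\qquad T_k=S_k^{1/2}a_{k-1}^{-1/2},\qquad
R_{k+1}=R_k-h_kT_ka_kT_k^* .
\]
We check by induction that on $\Omega_k$ the matrix $S_k$ is positive definite
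and
\begin{equation}\label{ind}
|T_k-\Id|\le10n|\delta_{k-1}|\le\tfrac12,\qquad
n^{-1}h_k\,\Id\le R_k\le4nh_k\,\Id .
\end{equation}
This holds for $k=l$, where $T_l=\Id$. Since $T_ka_{k-1}T_k^*=S_k$, we have
\[
R_{k+1}=h_k(a_{k-1}-T_k\delta_kT_k^*),\qquad
S_{k+1}-a_k=-2\delta_k-2T_k\delta_kT_k^* .
\]
On $\Omega_{k+1}$ the first identity gives the bounds on $R_{k+1}$, and the
second gives $|S_{k+1}-a_k|\le10|\delta_k|\le1/(2n)$. It remains to use
$|S^{1/2}-a^{1/2}|\le\sqrt n\,|S-a|$, which holds for $S\ge0$ and
$a\ge n^{-1}\Id$ because
$S^{1/2}-a^{1/2}=\int_0^\infty e^{-rS^{1/2}}(S-a)e^{-ra^{1/2}}dr$.

\smallskip
2) \emph{The position.} For $s\in I_k$ write $\bar M_s=M^k_s-M^k_{t_k}$ and
$Q_s=\cro{M^k}_s-\cro{M^k}_{t_k}$. We define continuous adapted processes on
$[t_l,t[\,\times\,\Omega_l$, starting from $\hat Y_{t_l}=Y_{t_l}$ and
$Z_{t_l}=1$. On $\Omega_k$ put
\[
e_k=Y_{t_k}-\hat Y_{t_k},\qquad \theta_k=h_k^{-1}(T_ka_{k-1})^{-1}e_k,
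\]
and, for $s\in I_k$,
\begin{gather*}
R(s)=R_k-T_kQ_sT_k^*,\qquad
\hat Y_s=\hat Y_{t_k}+T_k(\bar M_s+Q_s\theta_k),\\
Z_s=Z_{t_k}\exp\bigl(-\theta_k\cdot\bar M_s
-\tfrac12\,\theta_k\cdot Q_s\theta_k\bigr).
\end{gather*}
Off $\Omega_k$ the three processes are kept constant on $I_k$. Note that $T_k$
and $\theta_k$ are $\F_{t_k}$-measurable.

Let $\tau$ be the first $s\in[t_l,t[$ such that either $s=t_k$ and $\Omega_k$
fails, or the least eigenvalue of $R(s)$ is at most $(t-s)/(8n)$. Put $\tau=t$
if there is no such $s$. On $\Omega_{k+1}$ we have
$R(s)\ge R_{k+1}\ge\frac{t-s}{4n}\Id$ for $s\in I_k$, so that $\tau=t$ on
$\Omega_\infty$. By \eqref{ind},
\begin{equation}\label{Rs}
\frac{t-s}{8n}\,\Id\le R(s)\le4n(t-s)\,\Id\qquad\text{on }\{\tau>s\}.
\end{equation}

Let $f\ge0$ be bounded and continuous, and put $\Psi(R,x)=g_R*f(x)$. This
function is smooth for $R$ positive definite, and its derivative in $R$ in the
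direction $H$ is $\frac12\tr(H\nabla_x^2\Psi)$. Since
$dR(s)=-d\cro{\hat Y}_s$, Itô's formula reduces, up to time $\tau$, to
\[
d\Psi(R(s),\hat Y_s)=\nabla_x\Psi\cdot T_k(d\bar M_s+dQ_s\,\theta_k).
\]
In the product with $Z$ the drift is cancelled by the bracket, because
$dZ_s=-Z_s\,\theta_k\cdot d\bar M_s$. Hence
\begin{equation}\label{U}
U_s=\one_{\Omega_l}\,Z_{s\wedge\tau}\,
\Psi\bigl(R(s\wedge\tau),\hat Y_{s\wedge\tau}\bigr),\qquad t_l\le s<t,
\end{equation}
is a positive local martingale with bounded initial value, and therefore a
supermartingale.

\smallskip
3) \emph{The cost of the corrections.} Let
$\xi_k=h_k^{-1/2}\sup_{I_k}|\bar M_s|$, and let $\xi_k'$ be the same quantity
for $\bar M$ stopped when $\tr Q$ reaches $2dnh_k$. Then $\xi_k=\xi'_k$ on
$\Omega_\infty$, and $\EE[\xi_k'^{\,2}\mid\F_{t_k}]\le8dn$ by Doob's
inequality. A positive adapted series converges a.s. wherever the series of
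its conditional expectations does. As $\delta_{k-1}$ is $\F_{t_k}$-measurable,
we get
\[
\sum_k|\delta_{k-1}|^2\xi_k^2<\infty\qquad\text{a.s. on }\Omega_\infty .
\]
On $\Omega_\infty$ the choice of $\theta_k$ gives
\[
e_{k+1}=(V^k_{t_{k+1}}-V^k_{t_k})+(\Id-T_k)(M^k_{t_{k+1}}-M^k_{t_k})
-T_k\delta_ka_{k-1}^{-1}T_k^{-1}e_k ,
\]
and the matrix in the last term has norm at most $3/20$. So the numbers
$\varepsilon_k=|e_k|/\sqrt{h_k}$ satisfy
\[
\varepsilon_{k+1}\le\tfrac14\varepsilon_k
+\sqrt2\,\bigl(b_k+10n|\delta_{k-1}|\xi_k\bigr),
\]
and $\sum\varepsilon_k^2<\infty$ a.s. on $\Omega_\infty$. This has two
consequences there. First, $Z$ is the stochastic exponential of a local
martingale with total bracket
$\sum h_k\theta_k\cdot a_k\theta_k\le4n^3\sum\varepsilon_k^2$. It thus has a
finite nonzero limit at $t$. Second, for $s\in I_k$,
\[
\frac{|Y_s-\hat Y_s|}{\sqrt{t-s}}
\le(1+3n^2)\varepsilon_k+b_k^*+10n|\delta_{k-1}|\xi_k ,
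\]
which is bounded in $k$.

\smallskip
4) \emph{The Gaussian sets.} For an integer $j\ge1$, let $K_t$ be the part of
$\Omega_\infty$ on which $\sup_{s\le t}|Y_s-Y_0|\le j$ and
\[
j^{-1}\le Z_s\le j,\qquad|Y_s-\hat Y_s|\le j\sqrt{t-s}
\qquad\text{for all }s\in[t_l,t[ .
\]
Put $K_t=\emptyset$ for $t<4h_l$. All our processes are explicit functions of
the paths of $Y$, $M^k$ and $\cro{M^k}$ before $t$, so $K$ is jointly
measurable and adapted. By 3) and Fubini's theorem, the sets $K$ indexed by
$(n,l,j)$ cover $\Delta$ up to a null set.

On $K_t$ we have $R(r)\to0$ and $\hat Y_r\to Y_t$ as $r\uparrow t$, whence
$\liminf U_r\ge f(Y_t)/j$. Let $t_l\le s<t$. Fatou's lemma applied to
\eqref{U} gives
\[
\EE[f(Y_t)\one_{K_t}\mid\F_s]\le j^2\,(g_{R(s)}*f)(\hat Y_s)
\]
on the event $\{\tau>s,\ Z_s\le j,\ |Y_s-\hat Y_s|\le j\sqrt{t-s}\}$, which
belongs to $\F_s$ and contains $K_t$. On this event \eqref{Rs} yields
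$g_{R(s)}(y-\hat Y_s)\le C\,g_{8n(t-s)}(y-Y_s)$ for all $y$, with
$C=C(d,n,j)$. This proves \eqref{gauss} for $s\ge t_l$. For $s<t_l$, condition
first on $\F_{t_l}$, and then use $2h_l\le t-s\le1$ and the bound
$|Y_{t_l}-Y_s|\le2j$ on $K_t$. The constant obtained depends only on $d,n,l,j$.
Finally, \eqref{gauss} is an inequality between measures, so it extends from
continuous to Borel $f$.
\findem

c) \uline{Semimartingales}. Condition \eqref{crit} resembles a Dini condition
on the covariance. In fact it costs nothing at almost every time. For a finite
signed measure $\alpha$ on $\RR$, let $\alpha'$ be the density of its
absolutely continuous part, and put
$D_k\alpha(t)=h_k^{-1}\alpha(\,]t-2h_k,t-h_k])$.

\begin{enonce}{LEMMA 4}
Let $(\alpha_k)_{k\ge0}$ be finite signed measures such that
$\sum\|\alpha_{k+1}-\alpha_k\|<\infty$ in total variation, and let $\alpha$ be
their limit. For almost every $t$,
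\[
D_k\alpha_k(t)\to\alpha'(t)\qquad\text{and}\qquad
\sum_k|D_{k+1}\alpha_{k+1}(t)-D_k\alpha_k(t)|^2<\infty .
\]
\end{enonce}

For a constant sequence this is a known square function theorem (cf.~[15]).
Part II will need a varying one.

\dem
Writing $\alpha_k=\alpha+\sum_{i\ge k}(\alpha_i-\alpha_{i+1})$ and splitting
each term into its positive and negative parts, we may assume
$\alpha_0\ge\alpha_1\ge\dots\ge0$. The convergence then follows from
Lebesgue's theorem and $\alpha\le\alpha_k\le\alpha_i$ for $k\ge i$. The
function $\sum_kD_{k+1}(\alpha_k-\alpha_{k+1})$ is integrable, so it suffices
to prove that $\sum|(D_{k+1}-D_k)\alpha_k|^2<\infty$ a.e.

Fix $L>0$ and let $J$ range over the maximal dyadic intervals with
$\alpha_0(J)>L|J|$. Off their union we have $\alpha_0\le L\,dt$. Let $f_k$ be
the density of $\alpha_k$ off this union, and let $f_k=\alpha_k(J)/|J|$ on
each $J$. Then $2L\ge f_0\ge f_1\ge\dots\ge0$. The measure
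$\beta_k=\alpha_k-f_k\,dt$ is carried by the intervals $J$, and on each of
them it has mass zero and variation at most $4L|J|$.

Put $r=|J|$ on $J$, and $r=0$ off $\bigcup J$. Only the intervals containing
an endpoint contribute to $D_i\beta_k$, so that for all $i,k$ and a.e.\ $t$,
\[
|D_i\beta_k(t)|\le4Lh_i^{-1}\bigl(r(t-h_i)+r(t-2h_i)\bigr).
\]
Let $O$ be the union of the tripled intervals $3J$. Then
$|O|\le3\|\alpha_0\|/L$, and
\[
\int_{\RR\setminus O}\ \sum_{i\in\mathbb Z}h_i^{-2}r(t-h_i)^2\,dt
\le\sum_J|J|^3\sum_{h_i\ge|J|}h_i^{-2}\le2\sum_J|J|<\infty .
\]
The contribution of the $\beta_k$ is therefore finite a.e.\ off $O$.

The Fourier multiplier of $D_{k+1}-D_k$ is $O(x\wedge x^{-1})$, where
$x=h_k|\xi|$. Let $\Pi_k$ be convolution with the probability density whose
Fourier transform is $(1+h_k^2\xi^2)^{-1}$. The multiplier of
$\Pi_{k+1}-\Pi_k$ is at least a constant times $(x\wedge x^{-1})^2$, so
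\[
\|(D_{k+1}-D_k)f_k\|_2^2\le C\bigl[(\Pi_{k+1}f_k,f_k)-(\Pi_kf_k,f_k)\bigr].
\]
Moreover
$(\Pi_{k+1}f_k,f_k)\le(\Pi_{k+1}f_{k+1},f_{k+1})+4L\|f_k-f_{k+1}\|_1$. The sum
over $k$ of the square brackets thus telescopes, and is at most $6L\|f_0\|_1$.
We conclude by letting $L\to\infty$.
\findem

\begin{enonce}{THEOREM 5}
Let $Y=Y_0+M+V$, where $M$ is a continuous local martingale and $V$ is
continuous, adapted, and of finite $q$-variation for some $q\in[1,2[$. Then
$Y$ is dominated on $\{\det(d\cro M_t/dt)>0\}$. In particular this holds for
every continuous semimartingale.
\end{enonce}

\dem
Take $M^k=M$ and apply Lemma 4 to the entries of $d\cro M$, path by path. Let
$v(t)$ be the $q$-th power of the $q$-variation of $V$ on $[0,t]$. This
function is increasing and $|V_s-V_r|^q\le v(s)-v(r)$ for $r<s$. Wherever $v$
has a finite derivative, $b_k\le b_k^*=O(h_k^{1/q-1/2})$. So Theorem 3 applies.
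\findem

\rem{Remark 6}For uniformly elliptic operators in divergence form, Aronson's
theorem [2] says that $]0,1]\times\Omega$ itself is Gaussian. For martingales
this fails even with a continuous uniformly elliptic covariance, since the law
at a given time can be singular [11]. Krylov's inequality [17], and its recent
kinetic analogue [13], give $L^p$ bounds for the mean occupation density.
Theorem 5 gives the pointwise Brownian bound at all scales at once, at the
price of restricting to $K$. This is what makes capacity accessible.

\partie{II}{FUNCTIONS OF FINITE ENERGY ALONG THE PATHS}

Our reference is [12]. The form $(\E,\DD)$ is a strongly local regular
Dirichlet form on $L^2(E,m)$, with diffusion $(X_t,\PP_x)$ and resolvent
$(U_\alpha)$. We write $\|\cdot\|$ for the norm of $L^2(m)$, $\E(v)=\E(v,v)$
and $\E_1(v)=\E(v)+\|v\|^2$. Elements of $\DD$ are taken Borel and
quasi-continuous, and vanish at the cemetery point. ``Polar'' means of capacity
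zero.

In Fukushima's decomposition $v(X_t)=v(X_0)+M^{[v]}_t+N^{[v]}_t$ all terms are
continuous. The energy measure $\Gamma(v,w)$ is the Revuz measure of
$\cro{M^{[v]},M^{[w]}}$. It has mass $2\E(v,w)$, charges no polar set, and
obeys the Cauchy--Schwarz inequality, the Leibniz rule, and the chain rule for
$C^1$ maps with bounded derivative. For a vector $v$ we put
$\Gamma(v)=\sum_i\Gamma(v^i,v^i)$. Two more facts will be used.

\begin{itemize}
\item[$\bullet$] Let $\nu$ be the sum of a finite signed measure charging no
polar set and of a measure $f\,m$ with $f\in L^2(m)$, and let $A^\nu$ be its
continuous additive functional. If $v\in\DD$ and $\E(v,\phi)=\nu(\phi)$ for
all bounded $\phi\in\DD$, then $N^{[v]}=-A^\nu$ ([12], \S5.4).
\item[$\bullet$] For $v\in\DD$ and $h>0$,
\begin{equation}\label{max}
\EE_m\sup_{s\le h}v(X_s)^2\le4e\,\bigl(\|v\|^2+h\,\E(v)\bigr).
\end{equation}
Indeed, the $\PP_m$-measure of hitting a set by time $h$ is at most $eh$ times
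its $(1/h)$-capacity, and one applies the capacitary strong type inequality
([12], \S2.4).
\end{itemize}
Since $m$ is excessive, such bounds under $\PP_m$ on $[0,h]$ also hold on
$[s,s+h]$.

\begin{enonce}{THEOREM 7}
Let $u\in\DD^d$ satisfy $\Gamma(u)\le m$, and let $\gamma$ be the matrix
$(d\Gamma(u^i,u^j)/dm)$. Then $Y=u(X)$ is dominated on
$\{\det\gamma(X_t)>0\}$. This holds under $\PP_x$ for quasi-every $x$, and
under $\PP_\kappa$ for every probability $\kappa$ charging no polar set.
\end{enonce}

The condition $\Gamma(u)\le m$ only fixes the clock, and Part III will secure
it by a time change. We shall not apply Theorem 3 to $M^{[u]}$, because zero
energy provides no rate for $N^{[u]}$. We use instead the resolvent
approximation of Kipnis and Varadhan [16],
\[
u_k=2^kU_{2^k}u,\qquad w_k=u-u_k,\qquad M^k=M^{[u_k]} .
\]
Componentwise, $\E(u_k,\phi)=2^k(w_k,\phi)$ for $\phi\in\DD$. By the spectral
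theorem, $u_k\to u$ in $\DD^d$, the norms $\|w_k\|$ decrease, and
\begin{equation}\label{spec}
\sum_{k\ge0}2^k\|w_k\|^2<\infty ,
\end{equation}
because $\sum_k2^kx^2/(x+2^k)^2\le Cx$ for $x\ge0$. The difficulty is that
$\sum\E(w_k)$ may diverge. The next two lemmas overcome it.

\begin{enonce}{LEMMA 8}
Under the hypothesis of Theorem 7, the vector $W=(w_k,w_{k+1})\in\DD^{2d}$
satisfies
\[
\int|W|^2\,d\Gamma(W)\le12\,\|w_k\|^2 .
\]
\end{enonce}

\dem
Put $\bar u=(u,u)$, so that $\E(\bar u^i-W^i,\phi)=c_i(W^i,\phi)$ with
$c_i>0$. For $\eta>0$ let
\[
\varphi_\eta(z)=\frac{|z|^2}{1+\eta|z|^2},\qquad\Phi(z)=\varphi_\eta(z)\,z .
\]
The Jacobian matrix of $\Phi$ is symmetric and lies between $\varphi_\eta\Id$
and $3\varphi_\eta\Id$. Hence
\[
\mathcal B(F,F')=\sum_{i,j}\int\partial_j\Phi^i(W)\,d\Gamma(F^i,F'^{\,j})
\]
is a positive symmetric form on $\DD^{2d}$. By the chain rule,
\[
\mathcal B(\bar u-W,W)=2\sum_i\E\bigl(\bar u^i-W^i,\Phi^i(W)\bigr)
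=2\sum_ic_i\int\varphi_\eta(W)(W^i)^2\,dm\ge0 .
\]
Cauchy--Schwarz then gives $\mathcal B(W,W)\le\mathcal B(\bar u,\bar u)$.
Since $\Gamma(\bar u)\le2m$,
\[
\int\varphi_\eta(W)\,d\Gamma(W)\le3\int\varphi_\eta(W)\,d\Gamma(\bar u)
\le6\|W\|^2\le12\|w_k\|^2 .
\]
Let $\eta\downarrow0$.
\findem

The second lemma is a form of the Kipnis--Varadhan inequality.

\begin{enonce}{LEMMA 9}
Let $\nu$ be a finite signed measure charging no polar set, such that
$|\nu(\phi)|\le L\,\E(\phi)^{1/2}$ for all bounded $\phi\in\DD$. Then
$\|A^\nu_{s+h}-A^\nu_s\|_{L^2(\PP_m)}\le5L\sqrt h$.
\end{enonce}

\dem
We may take $s=0$. By the Riesz theorem there is $v\in\DD$ with
$\E(v,\phi)+h^{-1}(v,\phi)=\nu(\phi)$ for bounded $\phi\in\DD$, and
$\E(v)+h^{-1}\|v\|^2\le L^2$. Therefore
\[
A^\nu_h=h^{-1}\int_0^hv(X_r)\,dr-v(X_h)+v(X_0)+M^{[v]}_h .
\]
The norm of the right side is at most $3\|v\|+(2h\,\E(v))^{1/2}$.
\findem

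\rem{Proof of Theorem 7}We first show that \eqref{crit} holds, and that
$a_k\to\gamma(X_t)$, almost everywhere for $dt\otimes\PP_m$.

\smallskip
a) \emph{The remainders.} We have
\[
V^k_s=u_k(X_0)+w_k(X_s)-2^k\int_0^sw_k(X_r)\,dr .
\]
Each of $w_k(X_{t_k})$, $w_k(X_{t_{k+1}})$ and $2^k\int_{I_k}|w_k(X_r)|\,dr$
has norm at most $\|w_k\|$ in $L^2(\PP_m)$. By \eqref{spec},
$\sum b_k^2<\infty$ a.e., and the contribution of the integral to $b_k^*$
tends to zero.

Next let $v=\varphi_\eta(w_k)$ with $\eta=1/h_k$. Then
$\|v\|^2\le h_k\|w_k\|^2$, and $\E(v)\le24\|w_k\|^2$ by Lemma 8. Since
$v>h_k/2$ wherever $|w_k|^2>h_k$, inequality \eqref{max} gives
\[
\PP_m\Bigl(\sup_{s\in I_k}|w_k(X_s)|^2>h_k\Bigr)\le C\,2^k\|w_k\|^2 .
\]
By \eqref{spec} and the Borel--Cantelli lemma, $\sup b_k^*<\infty$ a.e.

\smallskip
b) \emph{The brackets.} By polarization it is enough to study $z\cdot a_kz$
for a fixed unit vector $z$. Put
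\begin{gather*}
f=z\cdot u,\qquad f_j=z\cdot u_j,\qquad
v_j=f_{j+1}-f_j=z\cdot(w_j-w_{j+1}),\\
s_j=f_{j+1}+f_j,\qquad q_j=z\cdot(2^jw_j+2^{j+1}w_{j+1}),
\end{gather*}
so that $\E(s_j,\cdot)=(q_j,\cdot)$. Define the finite signed measure $\nu_j$
by
\begin{equation}\label{split}
\Gamma(f_{j+1})-\Gamma(f_j)=\Gamma(v_j,s_j)=2v_jq_j\,m+\nu_j .
\end{equation}
With $W=(w_j,w_{j+1})$ we have $v_j^2\le2|W|^2$ and
$\Gamma(s_j)\le C(m+\Gamma(W))$. Lemma 8 therefore gives
$\int v_j^2\,d\Gamma(s_j)\le C\|w_j\|^2$. For bounded $\phi\in\DD$, apply the
Leibniz rule to $\E(\phi v_j,s_j)=(\phi v_j,q_j)$, first with $v_j$ truncated.
The bound just obtained allows us to remove the truncation, and we find
\[
\nu_j(\phi)=-\int v_j\,d\Gamma(\phi,s_j),\qquad\text{hence}\qquad
|\nu_j(\phi)|\le C\|w_j\|\,\E(\phi)^{1/2}.
\]

Consider the random measures on $[0,1]$
\[
\alpha_k(ds)=d\cro{M^{[f]}}_s-2\sum_{j\ge k}(v_jq_j)(X_s)\,ds .
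\]
By \eqref{spec}, $\sum_j\int|v_jq_j|\,dm<\infty$. So Lemma 4 applies to
$(\alpha_k)$ for almost every path, and the limit is $z\cdot\gamma(X_t)z$. Now
sum \eqref{split} over $j\ge k$, and recall that $f_j\to f$ in $\DD$. For each
$t$ we obtain, $\PP_m$-a.e.,
\[
D_k\alpha_k(t)-z\cdot a_kz
=h_k^{-1}\sum_{j\ge k}\bigl(A^{\nu_j}_{t_{k+1}}-A^{\nu_j}_{t_k}\bigr).
\]
By Lemma 9, the norm of the right side in $L^2(\PP_m)$ is at most
\[
C\,2^{k/2}\sum_{j\ge k}\|w_j\|
=C\sum_{j\ge k}2^{-(j-k)/2}\,\bigl(2^{j/2}\|w_j\|\bigr),
\]
which is square summable in $k$ by \eqref{spec}. The sequence $z\cdot a_kz$
thus inherits both conclusions of Lemma 4.

\smallskip
c) \emph{The starting point.} The argument works on any bounded time interval.
Let $\Lambda$ be the event that \eqref{crit}, or the convergence
$a_k\to\gamma(X_t)$, fails on a set of times $t>0$ of positive measure. We
have shown that $\psi(x)=\PP_x(\Lambda)$ vanishes $m$-a.e. Hence
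$\EE_x\psi(X_s)=0$ quasi-everywhere, for each $s>0$. Our conditions at time
$t$ involve only $X_t$ and increments of additive functionals just before $t$.
By the Markov property, $\psi(x)\le\sum_i\EE_x\psi(X_{1/i})=0$
quasi-everywhere. Theorem 3 completes the proof.
\findem

\partie{III}{ENERGY BY LEVELS IN CODIMENSION $d$}

Let $G=\int_0^\infty e^{-r}g_r\,dr$. The energy of a positive measure $\rho$
on $\RR^d$ is
\[
\Jen(\rho)=\iint G(y-y')\,\rho(dy)\,\rho(dy') .
\]
For Borel $A$, the number $1/\capa(A)$ is the infimum of $\Jen(\rho)$ over the
probabilities carried by compact subsets of $A$. The null sets of $\capa$ are
the classical polar sets. We write $\rho_\epsilon$ for the density of the
convolution of $\rho$ with the uniform law on the ball $B(0,\epsilon)$; it
satisfies $\Jen(\rho_\epsilon)\le\Jen(\rho)$. The energy of a positive measure
$\nu$ on $E$ is
\[
\Ien(\nu)=\sup\bigl\{\nu(|v|)^2:\ v\in\DD\cap C_c(E),\ \E_1(v)\le1\bigr\}.
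\]
When it is finite, $\nu(F)^2\le\Ien(\nu)\Capa(F)$ for every Borel set $F$
([12], \S2.2).

Domination enters through the first two moments of the occupation measure
$\sigma_K=\int_0^1\one_{K_t}\,\delta_{Y_t}\,dt$.

\begin{enonce}{LEMMA 10}
If $K\subset[\epsilon_0,1]\times\Omega$ is Gaussian for $Y$, with
$\epsilon_0>0$, then
\[
\EE\,\sigma_K\le C\,dy,\qquad
\EE[\sigma_K\otimes\sigma_K]\le C\,G(y-y')\,dy\,dy' .
\]
\end{enonce}

\dem
Use \eqref{fdd} with $p=1$ and $p=2$. The densities $g_{cs}$ are uniformly
bounded for $s\ge\epsilon_0$, and $\int_0^1g_{cr}\,dr\le e^cG$.
\findem

From now on $u\in\DD^d$ is arbitrary. Put $m'=m+\Gamma(u)$, let $\gamma$ be
the matrix $(d\Gamma(u^i,u^j)/dm')$, and let $E_0=\{\det\gamma>0\}$. The
measure of Theorem 1 is $\lambda=\one_{E_0}\Gamma(u)$, and it is equivalent to
$\one_{E_0}m'$.

\begin{enonce}{THEOREM 11}
There is a disintegration
\[
\lambda=\int_{\RR^d}\lambda^y\,dy,\qquad
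\lambda^y\text{ finite and carried by }\{u=y\},
\]
together with increasing Borel sets $E_n$ $(n\ge1)$ whose union carries every
$\lambda^y$, and constants $C_n$, with the following property. For every
finite positive measure $\rho$ on $\RR^d$, the measure
$\lambda^\rho=\int\lambda^y\rho(dy)$ satisfies
\begin{equation}\label{energy}
\underline{\Ien(\one_{E_n}\lambda^\rho)\le C_n\,\Jen(\rho)} .
\end{equation}
\end{enonce}

\dem
a) \emph{Change of clock.} Let $\tau_t\le t$ be the inverse of
$A_t=t+\tr\cro{M^{[u]}}_t$, and put $X'_t=X_{\tau_t}$. This is the diffusion
of the form $(\E,\DD\cap L^2(m'))$ on $L^2(m')$. That form is regular and
strongly local, and has the same energy measures and polar sets as $\E$ ([12],
\S6.2). We work under $\PP_\kappa$, where $\kappa$ is a probability with a
bounded and strictly positive density with respect to $m$.

For an integer $R$, let $\chi_R:\RR^d\to\RR^d$ be bounded, $C^1$,
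$1$-Lipschitz, and equal to the identity on $B(0,R)$. Then
$\Gamma(\chi_R\circ u)\le m'$, so Theorem 7 applies to $\chi_R\circ u(X')$. On
$\{|u|<R\}$ the functions $u$ and $\chi_R\circ u$ agree and have the same
matrix $\gamma$. We thus obtain sets $K^1,K^2,\dots$, contained in
$\{X'_t\in E_0\}$ and covering it up to a null set, each of which satisfies
the conclusions of Lemma 10 for $Y=u(X')$.

\smallskip
b) \emph{The disintegration.} The measure
$F\mapsto\EE_\kappa\int_0^1\one_{K^i_t}\one_F(X'_t)\,dt$ is at most
$C\one_{E_0}m'$, so it can be written $\psi_i\lambda$. Let $F_0$ be the part
of $E_0$ where all the $\psi_i$ vanish. Then
\[
\int_0^{\tau_1}\one_{F_0}(X_s)\,dA_s=\int_0^1\one_{F_0}(X'_t)\,dt=0
\qquad\PP_m\text{-a.e.}
\]
By the Markov property at rational times, the additive functional
$\one_{F_0}\cdot A$ vanishes identically. So does its Revuz measure
$\one_{F_0}m'$. Hence $\lambda$ is carried by the union of the sets
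\[
E_n=\{\psi_1+\dots+\psi_n\ge1/n\}.
\]
By Lemma 10, the image of $\psi_i\lambda$ under $u$ has a bounded density. The
image of $\lambda$ is therefore absolutely continuous, and disintegration
gives $\lambda=\int\lambda^y\,dy$.

For $v\in C_c(E)$ or $v=1$, the function $y\mapsto\lambda^y(\psi_iv)$ is
essentially bounded. Since $C_c(E)$ is separable for the uniform norm, there
is a single Borel null set outside which every point is a Lebesgue point of
all these functions. Enlarge it so that, outside it, $\lambda^y$ is finite and
carried by $\{u=y\}\cap\bigcup_{n\ge1}E_n$. On this null set put
$\lambda^y=0$.

\smallskip
c) \emph{The energy.} Let $v\in\DD\cap C_c(E)$. By the choice of versions and
Fatou's lemma,
\begin{align*}
\lambda^\rho(\psi_i|v|)
&\le\liminf_{\epsilon\downarrow0}\int\lambda^y(\psi_i|v|)\,\rho_\epsilon(y)\,dy
=\liminf_{\epsilon\downarrow0}\
\EE_\kappa\int_0^1\one_{K^i_t}\,|v(X'_t)|\,\rho_\epsilon(Y_t)\,dt\\
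&\le\Bigl(\EE_\kappa\sup_{t\le1}v(X'_t)^2\Bigr)^{1/2}
\liminf_{\epsilon\downarrow0}
\bigl(\EE_\kappa\,\sigma_{K^i}(\rho_\epsilon)^2\bigr)^{1/2}.
\end{align*}
The first factor is at most $C\,\E_1(v)^{1/2}$ by \eqref{max}, because
$\tau_1\le1$ and $\kappa\le Cm$. The second is at most $C_i\,\Jen(\rho)^{1/2}$
by Lemma 10. Since $\one_{E_n}\le n(\psi_1+\dots+\psi_n)$, this proves
\eqref{energy}.
\findem

\rem{Proof of Theorem 1}The density is $\ell(y)=\lambda^y(E)$. Let $\nu$ be
the image under $u$ of the finite measure $\Gamma(u)+|u|^2m$. The sets
\[
\bigl\{y:\ |y|\ge1/n,\quad\lambda^y(E_n)\ge1/n,\quad
\nu(B(y,r))\le nr^d\text{ for all }r>0\bigr\}
\]
increase to $\{\ell>0\}$ up to a null set, since the maximal function of $\nu$
is finite a.e. Choose increasing compact subsets $H_n$ of these sets with the
same property, and let $A\subset H_n$ be Borel.

\smallskip
a) If $\rho$ is a probability of finite energy carried by $A$, then
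$\one_{E_n}\lambda^\rho$ is carried by $\{u\in A\}$ and has mass at least
$1/n$. By \eqref{energy},
\[
n^{-2}\le C_n\,\Jen(\rho)\,\Capa(\{u\in A\}).
\]
Taking the infimum over $\rho$ gives the lower bound.

\smallskip
b) For the upper bound, suppose first that $A$ is compact. Let
$f\in C_c^\infty(\RR^d)$ satisfy $f\ge1$ near $A$, and put $r_0=1/(4n)$. After
multiplication by a cutoff depending only on $n$, we may assume $f=0$ on
$B(0,2r_0)$. For $0<\eta<r_0/2$, mollification provides a smooth function
$\delta$ with $|\nabla\delta|\le\frac12$ and
\[
0<\delta(y)-\tfrac12\bigl(\dist(y,H_n)\wedge r_0\bigr)\le\eta .
\]
Let $f^*(y)$ be the mean of $f$ on $B(y,\delta(y))$. Then
$f^*\in C_c^\infty$, $f^*=0$ on $B(0,r_0)$, and $f^*\ge1$ on $A$ if $\eta$ is
small. Also, $|\nabla f^*(y)|$ is at most $\frac32$ times the mean of
$|\nabla f|$ on the same ball. For $x$ in this ball we have
$\frac12\delta(y)\le\delta(x)\le\frac32\delta(y)$. The chain rule, Jensen's
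inequality and Fubini's theorem now give
\begin{align*}
\Capa(\{u\in A\})\le\E_1(f^*\circ u)
&\le C\int\bigl(|\nabla f^*|^2+f^{*2}\bigr)\,d\nu\\
&\le C'\int\bigl(|\nabla f|^2+f^2\bigr)(x)\,
\frac{\nu(B(x,2\delta(x)))}{\delta(x)^d}\,dx .
\end{align*}
The last quotient is bounded independently of $x$ and $\eta$. Indeed, if
$\dist(x,H_n)\le r_0$, the ball lies in a ball of radius $4\delta(x)$ centered
on $H_n$; otherwise $\delta(x)\ge r_0/2$ and $\nu$ is finite. Taking the
infimum over $f$ proves the upper bound for compact $A$.

For Borel $A$, let $O\supset A$ be open. The set $O\cap H_n$ is an increasing
union of compact sets, and $\Capa$ is continuous along increasing sequences.
Thus $\Capa(\{u\in A\})\le C_n\capa(O)$, and we take the infimum over $O$.
\findem

\begin{enonce}{COROLLARY 12}
Let $H=\bigcup H_n$.

a) For a Borel set $A\subset H$, the set $\{u\in A\}$ is polar in $E$ if and
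only if $A$ is polar in $\RR^d$.

b) For a finite positive measure $\rho$ carried by $H$, the measure
$\lambda^\rho$ charges no polar set of $E$ if and only if $\rho$ charges no
polar set of $\RR^d$.
\end{enonce}

\dem
Assertion a) follows from \eqref{main}. It implies the necessity in b),
because $\ell>0$ on $H$. Conversely, a finite measure charging no polar set is
a countable sum of measures of finite energy ([12], \S2.2), and
\eqref{energy} applies to each of them.
\findem

\rem{Remark 13}When $d=1$, $\lambda$ is the whole energy measure and $\rho$
can be a Dirac mass. Almost every level measure $\lambda^y$ then charges no
polar set. This is hypothesis (29) of [4], for strongly local forms. In that
dimension, local times of $u(X)$ under $\PP_m$ were constructed by Walsh [20].
On Wiener space, for infinitely differentiable functionals which are
nondegenerate in Malliavin's sense, it is classical that the level measures
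charge no slim set [1]. Corollary 12 needs one derivative and no structure on
$E$, and it identifies exactly the admissible mixtures of levels.

\rem{Remark 14}Exceptional values cannot be avoided. Consider the form
$\int|\nabla v|^2|y|^\alpha dy$ on $L^2(\RR^d,|y|^\alpha dy)$, with $u(y)=y$
near the origin. For $d\ge2$ and $-d<\alpha<2-d$ the origin is not polar, while
for $d=1$ and $\alpha\ge1$ it is. On the other hand, local compactness of $E$
is inessential. Theorem 1 and Corollary 12 are invariant under
quasi-homeomorphisms, so they hold for quasi-regular strongly local forms
(cf.~[7], \S1.4).

\partie{IV}{OCCUPATION DENSITIES AND INTERSECTIONS IN $\RR^d$}

Let $Y$ be any process dominated on a set $\Delta$, for instance one of those
in Theorems 5 and 7, and put
$\sigma=\int_0^1\one_{\Delta_t}\,\delta_{Y_t}\,dt$. The classical moment
computations for Brownian motion (cf.~[18]) apply to $Y$ through \eqref{fdd}.

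\begin{enonce}{PROPOSITION 15}
a) If $\rho$ is a finite positive measure charging no polar set, then
$\sigma*\rho$ is a.s.\ absolutely continuous.

b) $\EE\sigma$ has a density $\ell$. There is a Lebesgue-null set $N$ such
that $Y$ hits every nonpolar Borel subset of $\{\ell>0\}\setminus N$ with
positive probability.

c) If $d<2p$ and $c_1,\dots,c_p$ are nonzero reals, the image of
$\sigma^{\otimes p}$ under $(y_i)\mapsto\sum c_iy_i$ is a.s.\ absolutely
continuous. In particular, for $d\le3$, the field $Y_t-Y_s$ has an occupation
density on the pairs of times in $\Delta$.

d) Let $Y^1,\dots,Y^p$ be independent dominated processes whose densities
satisfy $\int\ell^1\cdots\ell^p\,dy>0$. If $p(d-2)<d$, their paths have a
common point with positive probability.

e) If $d\ge3$, then a.s.\ $\sigma$ vanishes on all sets of zero Hausdorff
measure for the gauge $r^2\log\log(1/r)$.
\end{enonce}

\dem
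Take an increasing sequence of Gaussian sets $K$ covering $\Delta$ up to a
null set, each bounded away from $t=0$. It is enough to prove a), c) and e)
for each $\sigma_K$. By Lemma 10, $\EE\sigma_K$ has a bounded density
$\ell_K$. Hence $\ell$ exists, and $\{\ell>0\}\subset\bigcup\{\ell_K>0\}$ up
to a null set.

\smallskip
1) For a) we may assume $\Jen(\rho)<\infty$. By \eqref{gauss},
$\EE\|\sigma_K*\rho_\epsilon\|_2^2\le C\Jen(\rho)$. Fatou's lemma shows that
a.s.\ these norms stay bounded along a sequence $\epsilon\to0$. So
$\sigma_K*\rho$ has a density in $L^2$.

\smallskip
2) Let $N$ be a Borel null set containing
$\{\ell>0\}\setminus\bigcup\{\ell_K>0\}$ and the non-Lebesgue points of the
$\ell_K$. A set as in b) contains, for some $K$, a compact subset $A$ of
$\{\ell_K>0\}$ carrying a probability $\rho$ of finite energy. Then
\[
\liminf_{\epsilon\downarrow0}\EE\,\sigma_K(\rho_\epsilon)\ge\rho(\ell_K)>0,
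\qquad\EE\,\sigma_K(\rho_\epsilon)^2\le C\Jen(\rho).
\]
By Cauchy--Schwarz, the probability that $Y$ comes within distance $\epsilon$
of $A$ is bounded below as $\epsilon\to0$. Continuity of the paths gives b).

\smallskip
3) For c), restrict the $i$-th time variable to an interval $J_i$, the $J_i$
being disjoint. Countably many such boxes cover almost all of $]0,1]^p$. Let
$\pi$ be the corresponding image measure. Brownian increments within distinct
$J_i$ are independent, so \eqref{fdd} gives
\[
\EE\iint g_\epsilon(x-x')\,\pi(dx)\,\pi(dx')
\le C\int_{[0,1]^{2p}}\Bigl(\sum_i|s_i-s_i'|\Bigr)^{-d/2}ds\,ds'<\infty ,
\]
uniformly in $\epsilon$. The Fourier transform of $\pi$ is therefore a.s.\
square integrable.

\smallskip
4) For d), choose Gaussian sets for the $p$ processes and a ball $O$ with
$\int_O\prod_i\ell^i_K\,dy>0$. Put
$L_\epsilon=\int_O\prod_i(\sigma^i_K)_\epsilon(y)\,dy$. By independence,
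$\EE L_\epsilon$ converges to this positive integral. Lemma 10 gives
$\EE L_\epsilon^2\le C|O|\int G^p$, which is finite when $p(d-2)<d$. We
conclude as in 2).

\smallskip
5) For $d\ge3$, the time spent in $B(0,r)$ by a two-sided Brownian motion has
$p$-th moment at most $p!\,(Cr^2)^p$. By \eqref{fdd} there is $a>0$ such that
\[
\sup_{r>0}\ \EE\int\exp\bigl(a\,r^{-2}\sigma_K(B(y,r))\bigr)\,\sigma_K(dy)
<\infty .
\]
Apply the Borel--Cantelli lemma along $r=2^{-j}$. Almost surely,
$\sigma_K(B(y,r))=O(r^2\log\log(1/r))$ for $\sigma_K$-almost every $y$. The
Rogers--Taylor density theorem (cf.~[18], Chapter 6) gives e).
\findem

For $d=1$ and $\rho=\delta_0$, assertion a) is the occupation-time density
property. For Brownian motion in $\RR^d$ it is the result of [3] used in [4].
Intersection local times as in c) were known for Brownian motion and for
diffusions with regular transition densities (cf.~[19]). Brownian motion also
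shows that the conditions on the dimension in c) and d), and the gauge in e),
cannot be improved.

\rem{Remark 16}The choice of $dt$ as a clock is no restriction. For a
continuous semimartingale with martingale part $M$, one can first change time
by $t+\tr\cro M_t$. For $u(X)$ with arbitrary $u\in\DD^d$, one proceeds as in
Theorem 11, with $M=M^{[u]}$. Proposition 15 then concerns the image of
$d\tr\cro M$, restricted to the times at which $d\cro M/d\tr\cro M$ is
invertible. Continuity of the paths is used in step 2) of the proof of Theorem
3, and we make no claim for processes with jumps.

\bigskip
\begin{center}
\uline{B I B L I O G R A P H Y}
\end{center}

\begin{list}{}{\setlength{\leftmargin}{3em}
 \setlength{\itemsep}{0.4em}\setlength{\labelwidth}{2.4em}}

\item[{[1]}] \uline{AIRAULT H., MALLIAVIN P.}\\
-- Intégration géométrique sur l'espace de Wiener.
{\it Bull. Sci. Math.} 112, 3--52 (1988).

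\item[{[2]}] \uline{ARONSON D.G.}\\
-- Bounds for the fundamental solution of a parabolic equation.
{\it Bull. Amer. Math. Soc.} 73, 890--896 (1967).

\item[{[3]}] \uline{BOULEAU N.}\\
-- Semi-martingales à valeurs $\RR^d$ et fonctions convexes.
{\it C.R. Acad. Sci. Paris} 292, 87--90 (1981).

\item[{[4]}] \uline{BOULEAU N.}\\
-- Décomposition de l'énergie par niveau de potentiel.
{\it Lect. Notes in Math.} 1096, 149--172, Springer (1984).
English translation: arXiv:2608.14069.

\item[{[5]}] \uline{BOULEAU N., HIRSCH F.}\\
-- Formes de Dirichlet générales et densité des variables aléatoires réelles
sur l'espace de Wiener. {\it J. Funct. Anal.} 69, 229--259 (1986).

\item[{[6]}] \uline{CHEN A., MURUGAN M.}\\
-- Bounding martingale dimension by spectral dimension.
arXiv:2610.39312 (2026).

\item[{[7]}] \uline{CHEN Z.-Q., FUKUSHIMA M.}\\
-- {\it Symmetric Markov Processes, Time Change, and Boundary Theory}.
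Princeton University Press (2012).

\item[{[8]}] \uline{DE PHILIPPIS G., RINDLER F.}\\
-- On the structure of $\mathcal A$-free measures and applications.
{\it Ann. of Math.} 184, 1017--1039 (2016).

\item[{[9]}] \uline{ELDAN R., MIKULINCER D., ZHAI A.}\\
-- The CLT in high dimensions: quantitative bounds via martingale embedding.
{\it Ann. Probab.} 48, 2494--2524 (2020).

\item[{[10]}] \uline{ERIKSSON-BIQUE S., MURUGAN M.}\\
-- On the energy image density conjecture of Bouleau and Hirsch.
arXiv:2510.13659 (2025).

\item[{[11]}] \uline{FABES E.B., KENIG C.E.}\\
-- Examples of singular parabolic measures and singular transition probability
densities. {\it Duke Math. J.} 48, 845--856 (1981).

\item[{[12]}] \uline{FUKUSHIMA M., OSHIMA Y., TAKEDA M.}\\
-- {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd edition.
De Gruyter (2011).

\item[{[13]}] \uline{HAO Z., ZHANG X.}\\
-- Harnack estimates for nondivergence kinetic equations.
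arXiv:2609.15534 (2026).

\item[{[14]}] \uline{HINO M.}\\
-- Upper estimate of martingale dimension for self-similar fractals.
{\it Probab. Theory Related Fields} 156, 739--793 (2013).

\item[{[15]}] \uline{JONES R.L., OSTROVSKII I.V., ROSENBLATT J.M.}\\
-- Square functions in ergodic theory.
{\it Ergodic Theory Dynam. Systems} 16, 267--305 (1996).

\item[{[16]}] \uline{KIPNIS C., VARADHAN S.R.S.}\\
-- Central limit theorem for additive functionals of reversible Markov
processes and applications to simple exclusions.
{\it Comm. Math. Phys.} 104, 1--19 (1986).

\item[{[17]}] \uline{KRYLOV N.V.}\\
-- {\it Controlled Diffusion Processes}. Springer (1980).

\item[{[18]}] \uline{M\"ORTERS P., PERES Y.}\\
-- {\it Brownian Motion}. Cambridge University Press (2010).

\item[{[19]}] \uline{ROSEN J.}\\
-- Joint continuity of the intersection local times of Markov processes.
{\it Ann. Probab.} 15, 659--675 (1987).

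\item[{[20]}] \uline{WALSH A.}\\
-- Extended Itô calculus for symmetric Markov processes.
{\it Bernoulli} 18, 1150--1171 (2012).

\end{list}

\end{document}
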